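# Subexponential Time for the Hybridization Number of Two Rooted Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hybridization number $h$ of two rooted phylogenetic trees is the least number of reticulations in a network that displays both. The fastest known parameterized algorithms take $O^*(3.18^h)$ time for binary trees and $O^*(4.83^h)$ time for arbitrary trees. We give a deterministic polynomial-space algorithm that constructs an optimal network for two arbitrary trees on $n$ labels in time $2^{h/(\log h)^{1/2-o(1)}}+n^{O(1)}$. We first compress the input to $O(h)$ leaves. We then cut the trees at balanced separators and guess which leaves of an unknown optimum survive longest below them. This leaves $2^{O(h/\log h)}$ sparse ordering problems on $O(h)$ elements. We solve them with a recent algorithm of Tan, which builds on the refutation of the Exponential Time Hypothesis. Under the Satisfiability Hypothesis, the exponent cannot be lowered to $O(h^{1-\varepsilon})$ for any $\varepsilon>0$.

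## 1 Introduction

A rooted phylogenetic tree describes the descent of a set of taxa from a common ancestor. Its leaves are the taxa, and its internal vertices are divergence events. Inferred trees often have vertices with more than two children, because the data do not determine the order of some divergences. Such a tree stands for any of its binary refinements.

Hybridization and gene transfer allow a lineage to inherit material from two parents. Two genes sampled from the same taxa can therefore have incompatible trees. A phylogenetic network explains both trees at once by allowing vertices with two parents, called *reticulations*. The *hybridization number* $h(T_1,T_2)$ is the least number of reticulations needed to explain $T_1$ and $T_2$. Computing it is NP-hard even for binary trees [3].

For binary trees, $h(T_1,T_2)+1$ is the least number of components in an *acyclic agreement forest* [1]. Such a forest divides the taxa into parts on which the trees agree, and requires the ancestor relations among the parts to contain no cycle. Acyclicity is a global condition, and it links the problem to Directed Feedback Vertex Set [7]. In this paper we study the exact computation of $h$ for two trees with unrestricted degrees.

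### 1.1 Related Work

We write $n$ for the number of taxa and use $O^*(\cdot)$ to hide polynomial factors.

**Fixed-Parameter Algorithms.** Bordewich and Semple [2] proved that the binary problem is fixed-parameter tractable in $h$. Whidden et al. [20] obtained $O^*(3.18^h)$ time by branching to an agreement forest and then breaking its cycles. Linz and Semple [11] established fixed-parameter tractability for nonbinary trees. Piovesan and Kelk [14] gave an $O^*(6^hh!)$-time algorithm for that case, and Li's thesis [10] gives an $O^*(4.83^h)$ bound. Van Iersel et al. [19] gave an $O^*(2^n)$-time algorithm. To our knowledge, no $2^{o(h)}n^{O(1)}$-time or $2^{o(n)}$-time algorithm was known, even for binary trees.

**Kernelization.** The known reductions remove common subtrees and replace long common chains by short weighted ones [2, 11]. For binary trees, counting the sides of an optimal network gives a weighted kernel with $9h-2$ taxa [7], later improved to $7h-2$ [8]. Our compression uses the same principles. We prove it from scratch because our solver needs every case to be expressed by precedence constraints.

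**Leaf-Removal Sequences.** Hybridization problems can also be described by removing taxa one at a time. This view appears in the cherry-picking sequences of Humphries et al. [6] and of Linz and Semple [12], and is closely related to the algorithms in [14, 19]. The schedules used below are a version of these sequences.

**Subexponential Algorithms.** Two preprints of October 2026 [4, 13] give $2^{o(n)}$-time algorithms for 3-SAT, refuting the Exponential Time Hypothesis. Gaspers [5] gives a further proof, with a Lean formalization. These results transfer to another problem only when it has an encoding of nearly linear size. Such encodings have been developed for many parameterized problems [9] and for directed feedback vertex sets [21]. The work closest to ours is that of Tan [18], who extends Tandon's method for counting linear extensions to orderings with local constraints. We use Tan's algorithm as a black box. The *Satisfiability Hypothesis* of Stearns and Hunt [17] remains open. It asserts that CNF formulas of length $L$ cannot be decided in time $O(2^{L^{1-\varepsilon}})$ for any $\varepsilon>0$.

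### 1.2 Our Contributions

We reduce the computation of $h$ to sparse ordering problems. A solution is an order in which the leaves are removed, and a removal is free if the leaf has the same sibling in both remaining trees. This sibling is its *partner*. A direct encoding is too large for two reasons. The number of leaves is not bounded in terms of $h$, and each leaf has up to $n-1$ possible partners. Three ingredients overcome these obstacles.

1. **Replacing each chain by one element of the order.** All but $O(h)$ leaves lie in the interiors of $O(h)$ common chains. In nonbinary trees, a chain can be preserved, broken into single leaves, or broken into the sibling classes of either tree. We prove that some optimum treats every chain in one of these ways. The interior of a chain can then be represented by one leaf.

2. **Using one partner at each junction.** Many leaves can be removed at the same pair of high-degree vertices. An exchange argument allows all of them to use the same partner, so one guess serves them all.

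3. **Shortening the partner lists with balanced separators.** We choose $O(h/\log^2h)$ separator vertices and guess the last surviving leaf below each. These leaves act as markers for the subtrees that have been cut off. Shi et al. [15] similarly combine balanced cuts with marker leaves for agreement forests without the acyclicity condition. In our setting the pieces remain dependent, but the markers reduce each partner list to $O(\log^2h)$ entries.

Logarithms are binary. Let $\gamma=1/\log\frac{1+\sqrt5}{2}<1.45$.

**Theorem 1.** *Let $T_1,T_2$ be rooted phylogenetic trees, not necessarily binary, on the same set of $n$ labels, and let $h=h(T_1,T_2)$. A network with $h$ reticulations that displays both trees can be computed deterministically in polynomial space and in time*
$$2^{O\left(h(\log\log h)^{2+\gamma}/\sqrt{\log h}\right)}+n^{O(1)}.$$

The reduction behind Theorem 1 is unconditional (Theorem 16). The running time also uses Theorem 6, which is quoted from the preprint [18] and rests on [13]. The bound is asymptotic, and we make no claim about practical performance. Our second result limits further improvement.

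**Theorem 2.** *Under the Satisfiability Hypothesis, for no $\varepsilon>0$ can the hybridization number $h$ of two rooted trees be computed in time $2^{O(h^{1-\varepsilon})}n^{O(1)}$. This holds already for trees of height two.*

*Organization.* Section 2 gives the definitions and the ordering solver. Section 3 finds the chains, and Section 4 compresses them. Section 5 constructs the partner lists. Section 6 assembles the algorithm, and Section 7 proves the lower bound.

## 2 Preliminaries and Problem Formulations

An *$X$-tree* is a rooted tree whose leaves are bijectively labeled by $X$ and whose internal vertices have at least two children. Every vertex is its own ancestor and descendant. The *cluster* $L(v)$ is the set of leaves below $v$. A tree *refines* $T$ if it has every cluster of $T$.

A *network* is a directed acyclic graph with leaf set $X$ and a unique root, of out-degree one. Leaves have in-degree one. Every other vertex is a *tree vertex*, with one parent and two children, or a *reticulation*, with two parents and one child. A network *displays* $T$ if it contains a subdivision of a binary refinement of $T$. The least number of reticulations in a network displaying $T_1$ and $T_2$ is $h=h(T_1,T_2)$.

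For $i\in\{1,2\}$, let $p_i(x)$ be the parent of $x$ in $T_i$, and let $\mathrm{lca}_i$ denote the least common ancestor. For distinct leaves $x,y,z$, we say that $T_i$ *resolves* them as $xy|z$ if $\mathrm{lca}_i(x,y)$ is not an ancestor of $z$. A tree resolves three leaves in at most one way.

The *branch* $\mathrm{Br}_i(x,y)$ is the cluster of the child of $\mathrm{lca}_i(x,y)$ that contains $x$. A leaf $z$ is an *obstacle* for $x,y$ if $xz|y$ or $yz|x$ holds in one of the trees. The set $\mathrm{Ob}(x,y)$ of obstacles is the union of the four branches $\mathrm{Br}_i(x,y),\mathrm{Br}_i(y,x)$, with $x$ and $y$ removed. It is empty exactly when $x$ and $y$ have the same parent in both trees.

### 2.1 Rankings and Schedules

We use two descriptions of a solution. The first suits exchange arguments, and the second suits the algorithm.

**Definition 3.** A *ranking* is a map $\tau:X\to\mathbb R$. Its nonempty level sets are its *blocks*. It is *admissible* if:

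- (R1) whenever distinct $x,y$ lie in one block and $z\in\mathrm{Ob}(x,y)$, we have $\tau(z)\le\tau(x)$;
- (R2) no block contains three leaves that $T_1$ and $T_2$ resolve in two different ways.

A *schedule* is a linear order on $X$ in which some leaves are assigned a *partner*. If $x$ has partner $y$, then $x$ must precede $y$, and every leaf of $\mathrm{Ob}(x,y)$ must precede $x$. The *cost* is the number of leaves without a partner.

An admissible ranking remains admissible when the trees are restricted to a subset of $X$.

**Lemma 4.** *Let $\tau$ be admissible, let $Z\subseteq X$, and let $B$ consist of the leaves of least rank in $Z$. If $|B|\ge2$, then $B$ contains distinct $x,y$ with $\mathrm{Ob}(x,y)\cap Z=\varnothing$.*

*Proof.* Choose distinct $x,y\in B$ minimizing $|L(\mathrm{lca}_1(x,y))|+|L(\mathrm{lca}_2(x,y))|$. Suppose that $z\in Z$ is an obstacle, say $xz|y$ in $T_1$. By (R1), $z\in B$. By (R2), $xy|z$ fails in $T_2$, so $\mathrm{lca}_2(x,z)$ is a descendant of $\mathrm{lca}_2(x,y)$. Also, $\mathrm{lca}_1(x,z)$ is a proper descendant of $\mathrm{lca}_1(x,y)$. The pair $x,z$ contradicts minimality. ∎

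The next lemma restates known characterizations [1, 11, 12]. Appendix A proves the form used here.

**Lemma 5.** *The least number of blocks in an admissible ranking and the least cost of a schedule both equal $h+1$. A schedule of cost $c$ can be converted in polynomial time into a network with $c-1$ reticulations that displays both trees.*

A pair of trees is *reduced* if no two leaves have the same parent in both. If $x,y$ do have the same parents, deleting $x$ preserves $h$. Indeed, rankings can be restricted, and any schedule of the smaller pair can be extended by putting $x$ first with partner $y$. We apply this rule exhaustively. If one leaf remains, then $h=0$. Otherwise neither the first nor the last leaf of a schedule has a partner, so $h\ge1$. In Sections 3–6, the pair is reduced and has at least two leaves.

### 2.2 Auxiliary Ordering Solver

An *ordering instance* consists of $N$ elements, a word of length $N$, and a list of *local constraints*. A solution assigns the elements bijectively to the positions of the word and satisfies all constraints. Each element *receives* the letter at its position. A local constraint involves a constant number of elements and depends only on their relative order and the letters they receive.

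**Theorem 6** (Tan [18, Theorem 2]). *Consider ordering instances with an alphabet of size $(\log N)^{O(1)}$ and with $N(\log N)^{O(1)}$ local constraints. A deterministic polynomial-space algorithm finds a solution, or reports that none exists, in time $2^{O(N(\log\log N)^{2+\gamma}/\sqrt{\log N})}$.*

## 3 Strands and Chains

We first partition $X$ into $O(h)$ sequences that run along a path in each tree. We then divide these sequences into chains with a uniform structure.

### 3.1 Strands

Number the internal vertices of each tree in postorder. Let $\prec_i$ order the leaves by the number of $p_i(x)$, breaking ties by the number of $p_{3-i}(x)$. This is a linear order because the pair is reduced. Call $(x,y)$ a *link* if $y$ immediately follows $x$ in both orders and, for each $i$, the vertex $p_i(x)$ either equals $p_i(y)$ or is its only internal child. A *strand* is a maximal sequence of leaves in which consecutive leaves form links. The strands partition $X$ and can be computed in polynomial time.

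The following count adapts the argument on sides of networks in [7].

**Lemma 7.** *There are at most $21h$ strands.*

*Proof.* Take an optimal network. No vertex has two leaf children, since these leaves would have the same parent in both trees. Call a tree vertex a *carrier* if it has a leaf child. Counting arcs shows that there are $n+h-1$ tree vertices. At most $h$ leaves are children of reticulations, so at most $2h-1$ tree vertices are not carriers. Each maximal directed path of carriers is followed by an arc entering a reticulation or one of these other tree vertices. Hence there are at most $4h-1$ such paths.

Let $y_1,\dots,y_r$ be the leaves attached to one path, from bottom to top. A subdivision of any displayed binary tree contains the whole path. That tree therefore has clusters $K_1\subset\dots\subset K_r$ with $y_1\in K_1$ and $K_a=K_{a-1}\cup\{y_a\}$. Each $T_i$ arises from such a tree by contracting edges. Thus the parents of $y_1,\dots,y_r$ in $T_i$ ascend a path $v_1,\dots,v_t$. For $1<b<t$, the children of $v_b$ are $v_{b-1}$ and some of the $y_a$. In particular, $y_1,\dots,y_r$ is increasing in both orders.

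Call $(y_a,y_{a+1})$ exceptional if, in some tree, their parents differ and one of them is $v_1$ or $v_t$. At most four pairs are exceptional. For any other pair and each tree, the parents either coincide or are $v_b,v_{b+1}$ with $1<b<t-1$. In the latter case their postorder numbers are consecutive.

Suppose that such a pair has a leaf $z$ with $y_a\prec_1z\prec_1y_{a+1}$. If the parents in $T_1$ differ, then $z$ is a child of one of them. It is therefore one of $y_1,\dots,y_r$, which is impossible. If the parents in $T_1$ coincide, then the number of $p_2(z)$ lies strictly between two consecutive integers, which is also impossible. The same argument applies to $\prec_2$, so the pair is a link.

Each path thus meets at most five strands. The total is at most $5(4h-1)+h\le21h$. ∎

### 3.2 Chains

Let $C=(x_1,\dots,x_q)$ be a sequence of distinct leaves. Its *inner leaves* form the set $I_C=\{x_2,\dots,x_{q-1}\}$. The *type* of the gap between $x_a$ and $x_{a+1}$ is $\{i:p_i(x_a)\ne p_i(x_{a+1})\}$. This is one of $\{1\},\{2\},\{1,2\}$. A nonempty word is *$r$-rich* if it splits into $r$ consecutive parts, each containing every letter that occurs in the word.

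**Definition 8.** The sequence $C$ is *flat* in $T_i$ if all its leaves have the same parent. It is *sloped* in $T_i$ if there is a path $P$ from the root to an internal vertex that contains all their parents and has the following properties. Define the *height* $\eta_i(z)$ of a leaf $z$ as the distance from the lower end of $P$ to the lowest ancestor of $z$ on $P$. Then $\eta_i(x_1)\le\dots\le\eta_i(x_q)$, these heights are not all equal, and every $z\notin C$ is one of:

- *low*: $\eta_i(z)\le\eta_i(x_1)$ and $\eta_i(z)<\eta_i(x_2)$;
- *high*: $\eta_i(z)\ge\eta_i(x_q)$ and $\eta_i(z)>\eta_i(x_{q-1})$.

We call $C$ a *chain* if it is flat or sloped in each tree and its word of gap types is $7$-rich.

Every chain is sloped in at least one tree. The six leaves at the boundaries between the seven parts are its *landmarks*. In each sloped tree, heights increase strictly along the sequence formed by $x_1$, the landmarks, and $x_q$. A leaf of $C$ is a *core leaf* if its height is strictly between those of $x_1$ and $x_q$ in each sloped tree. Landmarks are core leaves, and core leaves are inner.

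**Lemma 9.** *In polynomial time, we can find pairwise disjoint chains such that only $O(h)$ leaves are not inner leaves of any of them.*

*Proof.* By Lemma 7, it suffices to leave $O(1)$ such leaves in each strand. The parents of a strand in $T_i$ ascend a path $v_1,\dots,v_t$. Let $P$ run from the root to $v_1$. The strand is an interval of $\prec_i$, so it contains all leaf children of $v_2,\dots,v_{t-1}$. Every leaf outside the strand therefore has height $0$ or at least $t-1$.

Consider a consecutive subsequence $C$ of the strand. Suppose that $i$ belongs to the type of some gap of $C$, to the type of its first gap or the preceding gap, and to the type of its last gap or the following gap. Then $C$ is sloped in $T_i$, directly from the definition.

We next factor the word of gap types of the strand. Given a word that uses $a\ge2$ different letters, repeatedly remove the shortest prefix containing all of them. If this succeeds nine times, the word is $9$-rich. Otherwise it splits into at most nine words with fewer letters and at most eight single letters. By induction, our word splits into at most $161$ factors, each constant or $9$-rich.

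From each nonconstant factor, split off the longest constant prefix and the longest constant suffix. They lie within its first and ninth parts, so the middle is $7$-rich. Any two different types have union $\{1,2\}$. The criterion above therefore shows that the middle is a chain, sloped in both trees.

From each constant factor of length at least nine, including those just split off, discard the first and last gaps. The rest is a chain, sloped in the trees belonging to its type and flat in any other. Shorter constant factors are left unused.

Any two selected chains are separated by an unused gap, so they are disjoint. There are $O(1)$ chains and $O(1)$ unused gaps in the strand. ∎

### 3.3 Triples That Meet a Chain

Suppose that $C$ is sloped in $T_i$. The following facts hold in $T_i$.

- (H1) If $\eta_i(x),\eta_i(y)<\eta_i(z)$ and $x\ne y$, then $xy|z$.
- (H2) If $x\in C$ and $xy|z$, then $\eta_i(x),\eta_i(y)<\eta_i(z)$.
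- (H3) If $x\in C$ and $yz|x$, then either $\eta_i(y),\eta_i(z)<\eta_i(x)$, or $yz|x'$ for every $x'\in C$.

The first is immediate. The second holds because $\mathrm{lca}_i(x,y)$ lies on $P$. The two alternatives in the third correspond to $\mathrm{lca}_i(y,z)$ lying on or off $P$.

**Lemma 10.** *Let $C$ be a chain. In each tree, the following statements hold.*

*(a) Let $x\in C$, $x'\in I_C$, and $y,z\notin C$. A resolution of $x,y,z$ remains true when $x$ is replaced by $x'$.*

*(b) The same holds if $x\in I_C$, $x'$ is a core leaf, and $y,z\notin I_C$.*

*(c) Let $a<b$ and $z\notin C$, and let $\ell,\ell'$ be two landmarks in this order. A resolution of $x_a,x_b,z$ remains true when $x_a,x_b$ are replaced by $\ell,\ell'$. If $z$ is an obstacle for $x_a,x_b$ in this tree, then the tree is sloped and $z$ is low.*

*(d) If $x_ax_b|x_c$, then $c>\max\{a,b\}$.*

*Proof.* In a flat tree, every permutation of $C$ is an automorphism and no leaf is an obstacle for two leaves of $C$. All four statements follow. Now let the tree be sloped, with heights $\eta$.

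Suppose in (a) or (b) that $xy|z$. By (H2), $\eta(z)>\eta(x_1)$ and $\eta(z)>\eta(y)$. In (a), $z$ is high. In (b), $z$ is high or equals $x_q$. In both cases $\eta(z)>\eta(x')$, so (H1) gives $x'y|z$.

Suppose instead that $yz|x$. By (H3), we may assume $\eta(y),\eta(z)<\eta(x_q)$. In (a), both leaves are low. In (b), each is low or equals $x_1$. In both cases their heights are less than $\eta(x')$, so $yz|x'$.

For (c), fact (H2) allows only $x_az|x_b$ when $z$ is low, and only $x_ax_b|z$ when $z$ is high. By (H1), the corresponding resolution holds for $\ell,\ell',z$. Part (d) follows from (H2). ∎

## 4 Chain Compression and Reconstruction

Fix the chains supplied by Lemma 9. We show that an optimum has only a few ways to treat each of them. We then represent these choices on $O(h)$ leaves.

### 4.1 A Normal Form

An *$i$-class* of a chain $C$ is a maximal set of its leaves with the same parent in $T_i$. With respect to a ranking, $C$ is:

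- *intact* if it is contained in one block;
- *shattered* if every inner leaf is a singleton block;
- *$i$-sliced* if it is sloped in both trees, the blocks meeting $I_C$ are exactly the $i$-classes meeting $I_C$, and one of these has at least two leaves.

**Lemma 11.** *There is an admissible ranking with $h+1$ blocks in which every chain is intact, shattered, or $i$-sliced for some $i$.*

*Proof.* Start with an admissible ranking $\tau$ with $h+1$ blocks, and treat one chain $C$ at a time. We will change only the ranks of leaves in $C$. We either put them into new blocks or add them to a block that already meets $C$. Neither operation affects the form of another chain.

*Case 1: two landmarks have the same rank $t$.* Give all of $C$ rank $t$. The number of blocks does not increase. A violation of (R1) or (R2) would involve three leaves, at least one of them in $C$. Three leaves of $C$ violate neither rule, by Lemma 10(d). If one or two lie in $C$, Lemma 10(a) or (c) replaces them by the given landmarks. This produces a violation for $\tau$. Hence the new ranking is admissible, and $C$ is intact.

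*Case 2: the six landmarks lie in different blocks.* Fix a sloped tree. Suppose that two blocks contain pairs $x,y$ and $x',y'$, where $x,x'$ are inner and $y,y'$ are low. Then $y'\in\mathrm{Ob}(x,y)$ and $y\in\mathrm{Ob}(x',y')$, so the blocks coincide by (R1). If $y,y'$ are both high, then $x'\in\mathrm{Ob}(x,y)$ and $x\in\mathrm{Ob}(x',y')$, with the same conclusion. Thus at most two blocks contain both an inner leaf and a leaf outside $C$. At least four blocks are therefore subsets of $C$.

Let $x^*$ be an inner leaf of greatest rank $t$, and let $B$ be its block.

*Claim: in some sloped tree, there is a low leaf of rank greater than $t$.*

Suppose otherwise. Let $B_1$ consist of the leaves of $B$ that are low in $T_1$. Let $B_2$ consist of the remaining leaves of $B$ that are low in $T_2$. A flat tree contributes no low leaves. Put $B_3=B\setminus(C\cup B_1\cup B_2)$. Give $B_1,B_2,C,B_3$ four increasing ranks, so close to $t$ that no other rank intervenes. Rule (R2) holds, using Lemma 10(d) for $C$. We check (R1).

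- Obstacles outside $C$ for a pair in $C$ are low, by Lemma 10(c). They had rank at most $t$, so they now rank below $C$.
- Obstacles for a pair in $B_3$ had rank at most $t$, so they do not rank above $B_3$.
- Suppose that a pair $y,z\in B_j$, with $j\in\{1,2\}$, has an obstacle of greater new rank. If it lies in $C$, then $x^*$ is also an obstacle, by Lemma 10(a). Otherwise it lies in $B$ and is high in $T_j$. In either case there is an obstacle $w\in B$ with $yz|w$ in $T_j$. The other tree then resolves $y,z,w$ differently, contradicting (R2) for $\tau$.
- If a pair in any other new block has an obstacle in $C$, then $x^*$ is also an obstacle. So a pair with an obstacle in $B\cup C$ has rank greater than $t$.

The new ranking is thus admissible. If $B\not\subseteq C$, at most four blocks replace at least five. If $B\subseteq C$, one block replaces at least four. This contradicts optimality and proves the claim.

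Let $z$ be such a low leaf, in $T_i$. If an inner leaf shared a block with a leaf of different $T_i$-height, then (H1) would make $z$ an obstacle for them. This would violate (R1). Every leaf at the height of an inner leaf belongs to $C$. Hence every block meeting $I_C$ is contained in an $i$-class. If all these blocks are singletons, $C$ is shattered.

Otherwise, let $D$ be such a block with distinct leaves $d,d'$, and put $j=3-i$. Since the pair is reduced, $C$ is sloped in $T_j$, and we may assume $\eta_j(d)<\eta_j(d')$. Let $C'$ be the union of the $i$-classes meeting $I_C$. Make these classes blocks, with ranks increasing along $C$ and so close to $\tau(d)$ that no other rank intervenes. Each class replaces at least one block, and (R2) holds. It remains to check (R1).

A pair within a class has no obstacle in $T_i$. By (H2), an obstacle $w$ in $T_j$ is low or occurs in $C$ before the later leaf of the pair. If $w\in C'$, its new rank is small enough. Otherwise $w$ is low or equals $x_1$. Then $wd|d'$ in $T_j$, so $\tau(w)<\tau(d)$, as required.

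Finally, let $y,w\notin C'$ share a block and have an obstacle $x\in C'$, say $xy|w$. If this holds in $T_i$, then (H2) and $w\notin C'$ give $\eta_i(w)>\eta_i(x_{q-1})\ge\eta_i(d)$. If it holds in $T_j$, then (H2) and $w\notin I_C$ give $\eta_j(w)\ge\eta_j(x_q)>\eta_j(d)$. In either case $dy|w$, so $\tau(y)>\tau(d)$. The new ranking is admissible, and $C$ is $i$-sliced. ∎

### 4.2 Moves and Plans

For each chain $C$, choose a core leaf $m_C$ as its *proxy*. Let $Y$ consist of the proxies and all leaves that are not inner. By Lemma 9, $|Y|\le c_0h$ for an absolute constant $c_0$.

A leaf is *under* $m_C$ if it is a descendant of $p_i(m_C)$ for both $i$. If $C$ is sloped in $T_j$, then no other leaf of $Y$ has height $\eta_j(m_C)$. In this case put
$$H_j(C)=\{z\in Y:\eta_j(z)<\eta_j(m_C)\}.$$
This is the intersection of $Y$ with the cluster of the child of $p_j(m_C)$ on $P$. It consists of $x_1$ and the low leaves in $Y$.

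A *move* for $x\in Y$ is a triple $(c,D,A)$. Here $c$ is a cost, $D\subseteq Y$ must precede $x$, and $A\subseteq Y$ must follow $x$. The available moves are as follows.

- **(M1) Paying.** A proxy $m_C$ has the move $(|I_C|,\varnothing,\varnothing)$. Every other leaf has $(1,\varnothing,\varnothing)$.
- **(M2) Pairing.** For each $y\in Y\setminus\{x\}$ that is not a proxy, $x$ has the move $(0,\mathrm{Ob}(x,y)\cap Y,\{y\})$, with *partner* $y$. If $x$ is a proxy, we also require $y$ to be under $x$.
- **(M3) Slicing.** Let $C$ be sloped in both trees, and let $\{i,j\}=\{1,2\}$. The proxy has the move $(c_i,H_j(C),A)$. Here $c_i$ counts the indices $a\in\{2,\dots,q-1\}$ with $p_i(x_a)\ne p_i(x_{a+1})$. We set $A=\{x_q\}$ if $p_i(x_{q-1})=p_i(x_q)$, and $A=\varnothing$ otherwise.
- **(M4) Joining.** In the setting of (M3), if $p_i(x_1)=p_i(x_2)$, then $x_1$ has the move $(0,H_j(C)\setminus\{x_1\},\{m_C\})$.

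A *plan* is a linear order on $Y$ together with one move per leaf, such that all the required precedences hold. Its cost is the sum of the costs of its moves. By Lemma 10(b), choosing different core leaves as proxies only renames the elements and moves.

**Lemma 12.** *Every plan can be converted in polynomial time into a schedule of the same cost.*

*Proof.* Replace each proxy in the order by the inner leaves of its chain, in their order along the chain. Assign partners as follows. Under (M2), the leaf receives partner $y$, and for a proxy all inner leaves do. Under (M3), $x_a$ receives partner $x_{a+1}$ whenever $2\le a\le q-1$ and $p_i(x_a)=p_i(x_{a+1})$. Under (M4), $x_1$ receives partner $x_2$. The cost is unchanged, and every leaf precedes its partner. We must check the obstacles.

Consider (M2) for a leaf $x$ that is not a proxy. Obstacles in $Y$ precede $x$. If an obstacle is an inner leaf of a chain $C'$, then $m_{C'}$ is also an obstacle, by Lemma 10(b). Hence all of $I_{C'}$ precedes $x$.

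Consider (M2) for $m_C$, and let $x_a\in I_C$. An obstacle for $x_a,y$ outside $I_C$ is also an obstacle for $m_C,y$, by Lemma 10(b). The preceding argument then applies. In a flat tree, no inner leaf is an obstacle, since $y$ is under $m_C$. In a sloped tree, $y$ is low or equals $x_1$. By (H2), an inner obstacle then has smaller height than $x_a$, so it precedes $x_a$.

For (M3) and (M4), the pair $x_a,x_{a+1}$ has no obstacle in $T_i$. By (H2), an obstacle $z$ in $T_j$ is an earlier leaf of $C$ or is low. Earlier inner leaves precede $x_a$, and so do the obstacles in $H_j(C)$. In the remaining case, $z$ is a low inner leaf of another chain $C'$. Then $zx_1|m_C$ in $T_j$, so $m_{C'}x_1|m_C$ by Lemma 10(b). Thus $m_{C'}\in H_j(C)$, and $z$ again precedes $x_a$. ∎

**Lemma 13.** *There is a plan of cost $h+1$.*

*Proof.* Take the ranking $\tau$ of Lemma 11. If $C$ is $i$-sliced, then the gap type $\{3-i\}$ occurs in $C$. By richness, it occurs between the first two landmarks. Two core leaves therefore share an $i$-class. After renaming, we may assume that $m_C$ lies in a non-singleton block.

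Process the sets $B\cap Y$, for the blocks $B$, in increasing order of rank. A leaf of $Y$ is *live* until it has been appended to the order.

*Blocks with at least two leaves in $Y$.* Every proxy in such a block belongs to an intact chain. While at least two leaves of the block are live, Lemma 4 gives a pair with no live obstacle. Append one of them, using (M2) with the other as partner. If the pair contains a proxy, append the proxy. The final leaf uses (M1). We show by induction that these moves are available. In particular, no proxy is a partner, and the final leaf costs one.

While $m_C$ is live, we maintain that $H_j(C)$ contains a live leaf for every sloped tree $T_j$. Initially $x_1$ is such a leaf. Suppose that a leaf of $H_j(C)$ is appended. Its partner is not $m_C$, by induction. Nor does it have greater height than $m_C$, since $m_C$ would then be a live obstacle. The partner therefore belongs to $H_j(C)$, and the invariant persists.

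Now suppose that the chosen pair is $m_C,y$. In a sloped tree $T_j$, we have $y\in H_j(C)$, since otherwise a live leaf of $H_j(C)$ would be an obstacle. Hence $y$ is a descendant of $p_j(m_C)$, and $ym_C|x_q$ in $T_j$. If the other tree is flat, then $y$ is a descendant of the common parent of $C$ there. Otherwise that tree would give $m_Cx_q|y$, violating (R2). So $y$ is under $m_C$. If $y$ were a proxy, the same argument would put $m_C$ under $y$. The two leaves would then have the same parents in both trees, which is impossible. The move is therefore available.

*Blocks with one leaf in $Y$.* The proxy of an $i$-sliced chain uses (M3). Its end leaf $x_1$ uses (M4) if it shares an $i$-class with $x_2$. All other leaves use (M1). We verify the precedences, writing $j=3-i$.

The block of $m_C$ contains a leaf of different $T_j$-height. By (H1), every leaf of $H_j(C)$ is an obstacle for this pair, so it has smaller rank than $m_C$. In particular, $x_1$ precedes $m_C$. If $x_{q-1},x_q$ share an $i$-class, then $m_C$ is an obstacle for them in $T_j$, so it precedes $x_q$. If $x_1,x_2$ share an $i$-class, then every leaf that is low in $T_j$ is an obstacle for them, so it precedes $x_1$.

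*Cost.* The inner blocks of a shattered chain are counted by its proxy. For an $i$-sliced chain, $c_i$ counts the blocks that meet $I_C$ and end at an inner leaf. The only other block that can meet $I_C$ ends at $x_q$, which pays one. Every remaining block meets $Y$ and contributes exactly one. The total is $h+1$. ∎

## 5 Balanced Separators and Partner Lists

Each leaf of $Y$ has at most three moves other than pairing moves. This section shortens the list of pairing moves. Fix a budget $k\ge2$ with $|Y|\le c_0k$, and put $s=\lceil\log(k+2)\rceil^2$.

### 5.1 One Partner at Each Junction

If $x$ pairs with $y$, its *junction* is $(\mathrm{lca}_1(x,y),\mathrm{lca}_2(x,y))$. A plan is *regular* if leaves with the same junction have the same partner. We call this partner the *hub* of the junction.

**Lemma 14.** *There is a regular plan of cost $h+1$.*

*Proof.* Take the plan of Lemma 13. Let $x'$ be the last leaf with junction $(u_1,u_2)$, and let $y'$ be its partner. Suppose that an earlier leaf $x$ has this junction and a partner $y\ne y'$. The branch $\mathrm{Br}_i(x,y)$ contains no leaf of $Y$ later than $x$. Hence $x,x',y'$ lie below three different children of $u_i$, for both $i$.

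Move $x$ to the position immediately before $x'$, and give it partner $y'$. Its junction is unchanged, so this move is available even if $x$ is a proxy. Each obstacle for $x,y'$ is an obstacle for $x,y$ or for $x',y'$. Those in $Y$ therefore precede the new position of $x$.

Only a leaf $w$ strictly between the old positions of $x$ and $x'$ can be harmed, and only if $x$ belongs to its set $D$. Suppose that this happens. Then $x$ lies in a cluster $K$ of some $T_i$ that was used to define $D$. In the old order, $K\cap Y$ has exactly one leaf at or after $w$ under (M2) and (M4), and none under (M3). Thus $K$ does not contain both $x'$ and $y'$. Since the clusters containing $x$ are nested, $K\subseteq\mathrm{Br}_i(x,y)$.

This branch has no leaf of $Y$ later than $x$. So $w$ uses (M3), and $K$ is the cluster of a child of $p_i(w)$. Since $w\notin\mathrm{Br}_i(x,y)$, we must have $u_i=p_i(w)$. But only two children of the parent of a proxy in a sloped tree have descendants in $Y$. This contradicts the positions of $x,x',y'$.

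The modified plan is valid and has the same cost. The last leaf of each junction is unchanged, and one more leaf shares its partner. Repeating the step gives a regular plan. ∎

### 5.2 Short Partner Lists

A *list assignment* gives each $x\in Y$ a set of at most $3s+4$ leaves. It *covers* a plan if the partner in every pairing move belongs to the corresponding list.

**Lemma 15.** *We can enumerate $2^{O(k/\log k)}$ list assignments, using polynomial space and polynomial time for each, so that every regular plan is covered by one of them.*

*Proof.* Choose *separators* in each $T_i$ from the bottom up. The *items* of an internal vertex $v$ are the separators and leaves of $Y$ strictly below $v$ that have no separator strictly between them and $v$. Make $v$ a separator if it has more than $s$ items or is the root. Each leaf of $Y$ and each nonroot separator is an item of exactly one separator. Hence each tree has at most $|Y|/s+1$ separators.

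For $x\in Y$, let $z_i(x)$ be its lowest separator ancestor in $T_i$. The *cell* of $x$ consists of the leaves of $Y$ with the same pair $(z_1(x),z_2(x))$. A cell is *large* if it has more than $s$ leaves. There are at most $|Y|/s$ large cells.

Fix a regular plan. Let $\mathrm{top}(v)$ be the last leaf of $L(v)\cap Y$ in its order. Call $\mathrm{top}(z)$ the *marker* of the separator $z$, and let $W$ be the set of markers. We guess:

1. the marker of every separator;
2. the partner, if any, of every leaf in $W$;
3. at most $|W|+|Y|/s$ pairs of separators, together with their hubs.

There are $O(k/s)$ entries, each with $k^{O(1)}$ possibilities. This gives $2^{O(k/\log k)}$ guesses. The list of $x$ contains:

- its guessed partner, if there is one;
- for each $i$, the leaves $\mathrm{top}(g)$ for all items $g$ of the child $v$ of $z_i(x)$ above $x$, provided that $v$ is internal;
- the markers of $z_1(x)$ and $z_2(x)$;
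- the leaves in its cell, unless the cell is large;
- the guessed hub of $(z_1(x),z_2(x))$, if there is one.

The vertex $v$ is not a separator, so it has at most $s$ items. The list has at most $3s+4$ entries and is determined by the guess.

Let $x\notin W$ pair with $y$ at $(u_1,u_2)$. Both leaves are last in their respective branches below $u_i$. The branch of $x$ contains no separator above $x$, since $x$ is not a marker. Thus $u_i$ is a descendant of $z_i(x)$.

Suppose that $u_i\ne z_i(x)$ for some $i$. Then $u_i$ is a descendant of the vertex $v$ above, and the path from $v$ to $u_i$ has no separator. The item $g$ of $v$ that contains $y$ therefore lies within the branch of $y$. So $y=\mathrm{top}(g)$, and $y$ is listed.

Otherwise $(u_1,u_2)=(z_1(x),z_2(x))$, and $y$ is the hub of this junction. There are three cases.

- If $y\notin W$, the same reasoning gives $z_i(y)=u_i$ for both $i$. Then $y$ is in the cell of $x$. It is listed unless this cell is large, in which case we include the junction in part 3 of the guess.
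- If $y=\mathrm{top}(u_i)$ for some $i$, then $y$ is listed.
- In the remaining case, $y\in W$, and each $u_i$ is the lowest ancestor of $y$ with $\mathrm{top}(u_i)\ne y$. The junction is determined by $y$. There are at most $|W|$ such junctions, and we include them in part 3.

The guess just described covers the plan. ∎

## 6 The Algorithm

We now express a plan with short partner lists as an ordering instance. The relative order of the elements describes the order of the plan, and their letters select the moves.

**Theorem 16.** *Given two rooted $X$-trees and an integer $k\ge2$, we can either decide whether $h\le k$ or enumerate $2^{O(k/\log k)}$ ordering instances with the following properties.*

*(i) Each has $\Theta(k)$ elements, $O(\log^4k)$ letters, and $O(k\log^3k)$ local constraints.*

*(ii) At least one has a solution if and only if $h\le k$.*

*(iii) Any solution can be converted in polynomial time into a network with at most $k$ reticulations that displays both trees.*

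*The enumeration is deterministic and uses polynomial space and polynomial time per instance.*

*Proof.* Reduce the pair, and stop if one leaf remains. Construct $Y$ and its moves. If $|Y|>c_0k$, report that $h>k$. Otherwise, Lemmas 5, 12 and 14 show that $h\le k$ exactly when there is a plan of cost at most $k+1$, and that this plan can be taken to be regular.

*Move lists.* Enumerate the list assignments of Lemma 15. Call a move *expensive* if it costs more than $s$. At most $(k+1)/s$ leaves use expensive moves. Guess these leaves and their moves, in one of $2^{O(k/\log k)}$ ways, and subtract their costs from $k+1$ to obtain a remaining budget $b$.

For a guessed leaf $x$, let $\Lambda(x)$ contain only its guessed move, with its cost reset to zero. For any other leaf, let $\Lambda(x)$ contain its inexpensive moves, omitting pairing moves with unlisted partners. Then $|\Lambda(x)|\le3s+7$.

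*Elements.* Create an element for each $x\in Y$ and a *selector* $\hat x$ for each such leaf. For each tree, list $Y$ in depth-first order and build a balanced binary tree over this list. Its leaves are the elements of $Y$. Add an *interval element* for each of its internal vertices. Finally, add $k$ padding elements. The total is $\Theta(k)$.

The intersection of a cluster with $Y$ is an interval of the corresponding list. Each set $D$ in a move is therefore a union of at most eight intervals. It is thus the union of the leaf sets below $O(\log k)$ vertices of the two balanced trees. Fix such a set of vertices $G(D)$.

*The word.* Use a blank letter and the letters $(a,c)$ with $1\le a\le3s+7$ and $0\le c\le s$. Guess a multiset of $|Y|$ nonblank letters whose second coordinates sum to at most $b$. There are $2^{O(\log^5k)}$ possibilities. The word consists of blanks followed by this multiset in sorted order.

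*Constraints.*

1. Each interval element follows its two children.
2. Each selector $\hat x$ receives a letter $(a,c)$ such that $\Lambda(x)$ has an $a$-th move and this move has cost $c$.
3. If $\hat x$ receives a letter selecting the move $(c,D,A)$, then each $g\in G(D)$ precedes $x$, and each $y\in A$ follows $x$. We impose one constraint for each such $g$ or $y$.

Each constraint involves at most three elements. There are $O(ks\log k)$ constraints, which proves (i).

In a solution, the selectors use all the nonblank letters, so their moves have total listed cost at most $b$. Constraints 1 and 3 enforce every precedence required by these moves. We obtain a plan of cost at most $k+1$. Lemma 12 converts it into a schedule. We restore the leaves deleted during reduction and apply Lemma 5. This proves (iii) and one direction of (ii).

Conversely, take a regular plan of cost at most $k+1$ and the guesses that agree with it. Order $Y$ as in the plan. Insert each interval element directly after the last leaf below it, with children before parents. Put the padding elements next, and then the selectors, sorted by their letters. All constraints hold. ∎

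**Algorithm 1.** *Input:* two rooted $X$-trees. *Output:* an optimal network.

1. Reduce the pair. If $h\le1$, return an optimal network directly.
2. For $k=2,3,\dots$, enumerate the ordering instances of Theorem 16 and run the solver of Theorem 6 on each.
3. At the first success, reconstruct and return the network.

*Proof of Theorem 1.* The test in step 1 takes polynomial time. In a reduced pair with at least two leaves, a schedule of cost two starts with an unpartnered leaf whose deletion leaves a pair with hybridization number zero. We can try every such leaf.

If $h\ge2$, the first success occurs at $k=h$, so the returned network is optimal. Put $f(k)=k(\log\log k)^{2+\gamma}/\sqrt{\log k}$ for large $k$. The trial with budget $k$ takes time $2^{O(k/\log k)}\,2^{O(f(k))}\,n^{O(1)}$ and polynomial space. Summing over $k\le h$ gives $2^{O(f(h))}n^{O(1)}$. The inequality $ab\le a^2+b^2$ gives the additive form. ∎

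## 7 A Lower Bound

Let $G=(V,E)$ be a simple bipartite graph with no isolated vertices, and let $\mathrm{dom}(G)$ be its domination number. For $i\in\{1,2\}$, let $T_i$ be the $E$-tree whose clusters are $E$, the singletons, and the sets of edges incident with each vertex on side $i$. These trees have height at most two. We have $xy|z$ in $T_i$ exactly when $x,y$ share an endpoint on side $i$ that is not an endpoint of $z$. Hence (R2) says that no block contains a path with three edges, or equivalently that every block is a forest of stars.

**Lemma 17.** $h(T_1,T_2)=|E|-|V|+\mathrm{dom}(G)$.

*Proof.* Take a minimum dominating set and join each other vertex to one neighbor in it. This gives a star forest with $|V|-\mathrm{dom}(G)$ edges. Make it the last block, and make all other edges singleton blocks. The ranking is admissible, so Lemma 5 gives the upper bound.

Conversely, take an admissible ranking with $h+1$ blocks. For a block $B$, let $V_B$ consist of the vertices whose incident edges of greatest rank lie in $B$. These sets partition $V$. We choose a set $D_B$ that dominates $V_B$.

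- If $B$ is last or has at least two stars, then $V_B$ contains every endpoint of an edge of $B$. In the second case this follows from (R1), applied to edges in different stars. Taking one center per star gives $|V_B|-|D_B|=|B|$.
- Otherwise, if $B$ is one star with at least two edges, (R1) puts all its outer endpoints in $V_B$. Taking its center gives $|V_B|-|D_B|\ge|B|-1$.
- Otherwise $|B|=1$, and $D_B=V_B$ gives $|V_B|-|D_B|=|B|-1$.

The union of the sets $D_B$ dominates $G$. Summing over the blocks gives $|V|-\mathrm{dom}(G)\ge|E|-h$. ∎

*Proof of Theorem 2.* We use the standard reduction from CNF satisfiability to Dominating Set. For each variable, create a triangle consisting of its two literals and one extra vertex. For each clause, add a vertex adjacent to its literals. The formula is satisfiable exactly when the domination number equals the number of variables.

Subdivide every edge three times. The graph becomes bipartite, and its domination number increases by exactly one per original edge. For a formula of length $L$, Lemma 17 now gives two trees with $h\le n=O(L)$ whose hybridization number decides satisfiability. An algorithm with running time $2^{O(h^{1-\varepsilon})}n^{O(1)}$ would contradict the Satisfiability Hypothesis. ∎

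## 8 Conclusion

We showed that the hybridization number of two arbitrary rooted trees can be computed in $2^{h/(\log h)^{1/2-o(1)}}+n^{O(1)}$ time. The previous bounds were exponential in $h$. Chain compression gives a linear number of elements, and balanced separators give each element a polylogarithmic number of choices. A faster solver for sparse ordering problems would improve the bound further, down to the $2^{O(h/\log h)}$ cost of our guesses.

Two questions remain. First, Theorem 2 uses vertices of unbounded degree, and we have not proved the corresponding lower bound for binary trees. Second, the problem has a single-exponential algorithm for three binary trees [16], but we do not know a subexponential one. Our approach relies on Lemma 5, which is specific to two trees.

## Appendix A: Proof of Lemma 5

We use the theorem of Baroni et al. [1]. Attach a new root labeled $\rho$ above each of two binary $X$-trees $S_1,S_2$. An *acyclic agreement forest* is a partition of $X\cup\{\rho\}$ with three properties. The two trees have the same restriction to each part. The subtrees spanning the parts are vertex-disjoint in each tree. Finally, the following digraph on the parts is acyclic: it has an arc from one part to another if, in either tree, the root of the first spanning subtree is an ancestor of the root of the second. The theorem states that the least number of parts is $h(S_1,S_2)+1$.

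*From a network to a ranking.* An optimal network displays binary refinements $S_1,S_2$ of $T_1,T_2$. They have an acyclic agreement forest with at most $h+1$ parts. Give the parts distinct ranks that decrease along arcs, and discard $\rho$. Refinement preserves resolved triples, so (R2) holds. Suppose that $x,y$ lie in one part, $z$ lies in another, and $xz|y$ in $T_i$. In $S_i$, the least common ancestor of $x,z$ belongs to the subtree spanning the first part. The subtree spanning the second part is therefore strictly below this vertex. Hence $z$ has smaller rank, proving (R1).

*From a ranking to a schedule.* Process the blocks in increasing order of rank. While the current block has at least two remaining leaves, Lemma 4 gives a pair with no remaining obstacle. Append one of them with the other as partner. Append the last leaf of the block without a partner. The cost equals the number of blocks.

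*From a schedule to a network.* Insert the leaves in reverse order, starting with the last leaf attached to a root. For the set $Z$ of inserted leaves, maintain a network together with embeddings of binary refinements $R_1,R_2$ of the restrictions of $T_1,T_2$ to $Z$. Extend each embedding up to the root of the network. Let $x$ be the next leaf.

If $x$ has partner $y$, then $x,y$ are siblings in both restrictions to $Z\cup\{x\}$. Subdivide the arc entering $y$ and attach $x$ there. The invariant is preserved, and no reticulation is added.

If $x$ has no partner, let $v_i$ be its lowest ancestor in $T_i$ with a descendant in $Z$. Attaching $x$ just above the vertex of $R_i$ with cluster $L(v_i)\cap Z$ gives a refinement of the restriction of $T_i$ to $Z\cup\{x\}$. For each $i$, subdivide a corresponding arc of the network. Join the two new vertices to a new reticulation whose child is $x$. This preserves acyclicity and the invariant.

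A schedule of cost $c$ thus gives a network with $c-1$ reticulations. The three constructions together prove the lemma. ∎
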